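\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\baselineskip=17pt

\title{Orbits in symmetric spaces without a Fatou norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an arbitrary fully symmetric Banach space on $(0,1)$, $(0,\infty)$ or $\mathbb N$, and let $f\in E$. We find the exact Hausdorff distance between the orbit $\Omega(f)$ and the closed convex hull of its extreme points. For a Fatou norm this distance is the dilation limit of Kalton, Sukochev and Zanin; for general norms their criterion fails. We also determine which fully symmetric ideals of compact operators carry a positive trace that is not fully symmetric.
\end{abstract}

\maketitle

\section{Introduction}

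Let $I$ be one of $(0,1)$, $(0,\infty)$ and $\mathbb N$, and let $E$ be a fully symmetric Banach space on $I$ (definitions are collected in \S\ref{prelim}). The {\it orbit} $\Omega(f)$ of $f\in E$ consists of the images of $f$ under the operators which are contractions on both $L_1$ and $L_\infty$. By the theorem of Calder\'on and Mitjagin \cite{C,M}, $\Omega(f)=\{g:\ g\preceq f\}$, where $\preceq$ is Hardy--Littlewood--P\'olya submajorization. Write $\mathcal Q(f)$ for the convex hull and $\mathcal J(f)$ for the linear span of $\{g:\ g^*\le f^*\}$. The norm closure $\mathcal Q_E(f)$ of $\mathcal Q(f)$ is the closed convex hull of the extreme points of $\Omega(f)$; see \cite{KSZ}. The problem is to decide when $\Omega(f)=\mathcal Q_E(f)$.

Equality holds if the norm is order continuous, since orbits are then weakly compact \cite{R,DSS}. Braverman and Mekler \cite{BM} proved it on $(0,1)$ when the dilation operators satisfy $\|\sigma_\tau\|_{E\to E}=o(\tau)$. Sukochev and Zanin \cite{SZ1} localized this condition by means of the functional
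\begin{equation}\label{pi}
\pi_E(f)=\lim_{\tau\to\infty}\tau^{-1}\|\sigma_\tau f^*\|_E,
\end{equation}
which for spaces $E\subset L_1(0,\infty)$ has to be replaced by
\begin{equation}\label{pi1}
\pi^1_E(f)=\lim_{\tau\to\infty}\tau^{-1}\|\chi_{(0,1)}\sigma_\tau f^*\|_E.
\end{equation}
Kalton, Sukochev and Zanin \cite{KSZ} then showed that, {\it provided $E$ has a Fatou norm} and $E\ne\ell_1$, the equality $\Omega(f)=\mathcal Q_E(f)$ is equivalent to the vanishing of the appropriate limit.

The same hypothesis occurs in the later work on traces. In \cite[Question 3]{SZ2} it is asked which fully symmetric ideals of compact operators admit a positive trace that is not monotone for $\preceq$; examples among Marcinkiewicz ideals had been found in \cite{KS2}. Building on \cite{KSZ}, Sukochev and Zanin \cite[Theorem 5]{SZ2} answered this for ideals with a Fatou norm: apart from the trace class, such an ideal has a trace of this kind exactly when $\pi_E\not\equiv0$ on it. The hypothesis cannot be arranged by renorming, as Sedaev, Semenov and Sukochev \cite{SSS} have shown. To our knowledge neither problem has been settled without it.

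Our main result, Theorem \ref{main}, holds for every fully symmetric space and is an identity rather than a criterion. Put
\begin{equation}\label{delta}
\delta_E(f)=\sup_{(A_k)}\ \lim_{N\to\infty}\Big\|\sum_{k>N}2^{-k}\sigma_{2^k}\big((f^*\chi_{A_k})^*\big)\Big\|_E,
\end{equation}
where $(A_k)_{k\ge1}$ runs through the sequences of disjoint measurable subsets of $I$ and the series is summed pointwise. We prove that
$$\sup_{g\in\Omega(f)}d(g,\mathcal Q(f))=\sup_{g\in\Omega(f)}d(g,\mathcal J(f))=\delta_E(f),$$
where $d$ is the distance in $E$. No exception is needed for spaces contained in $L_1$. For a Fatou norm we show in Theorem \ref{fatou} that $\delta_E(f)$ equals \eqref{pi} or \eqref{pi1}, so the theorems of \cite{KSZ} are the case of distance zero. In Theorem \ref{example} we construct, on each $I$, a space with $\pi_E\not\equiv0$ in which $\Omega(f)=\mathcal Q_E(f)$ for all $f$. Thus the criterion of \cite{KSZ} is false without a Fatou norm.

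In the last section we pass to operators. We answer \cite[Question 3]{SZ2} for all fully symmetric ideals, and we exhibit a Banach ideal whose bounded traces are the multiples of a single singular trace.

\section{Preliminaries}\label{prelim}

General references for symmetric spaces are \cite{BS,KPS}. Functions are real-valued and $\mu$ is Lebesgue measure. We regard every function on $I$ as a function on $(0,\infty)$: a function on $(0,1)$ is extended by zero, and a sequence $\xi$ is identified with $\sum_n\xi_n\chi_{(n-1,n]}$. Let $\mathcal C$ be the cone of nonnegative decreasing functions in $(L_1+L_\infty)(0,\infty)$. For $x\in L_1+L_\infty$ let $x^*\in\mathcal C$ be the decreasing rearrangement of $|x|$, and let $K(t,x)=\int_0^tx^*$. We use the standard formulas
\begin{equation}\label{K}
\begin{split}
K(t,x)&=\sup_{\mu A\le t}\int_A|x|=\inf_{c\ge0}\Big(ct+\int_0^\infty(|x|-c)_+\Big)\\
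&=\int_0^\infty\min(t,\mu\{|x|>c\})\,dc.
\end{split}
\end{equation}
The relation $y\preceq x$ means that $K(t,y)\le K(t,x)$ for all $t>0$. Note that $K(t,\cdot)$ is countably subadditive, and countably additive on $\mathcal C$.

A nonzero Banach space $E\subset L_1+L_\infty$ of functions on $I$ is {\it fully symmetric} if, whenever $f\in E$ and $g\preceq f$ is a function on $I$, we have $g\in E$ and $\|g\|_E\le\|f\|_E$. Throughout, $E$ is such a space, normalized by $\|\chi_{(0,1]}\|_E=1$. Its norm is a {\it Fatou norm} if $0\le f_n\uparrow f\in E$ implies $\|f_n\|_E\to\|f\|_E$. By \cite[Theorem II.3.1]{KPS},
\begin{equation}\label{rearr}
\|f^*-g^*\|_E\le\|f-g\|_E,\qquad f,g\in E.
\end{equation}

The following notation lets us treat the three choices of $I$ together. Let $P$ be the identity if $I=(0,\infty)$, multiplication by $\chi_{(0,1)}$ if $I=(0,1)$, and averaging over the intervals $(n-1,n]$ if $I=\mathbb N$. For $x\in(L_1+L_\infty)(0,\infty)$ put $\rho(x)=\|Px^*\|_E$, with value $\infty$ if $Px^*\notin E$. The operator $P$ leaves the primitive of a function unchanged, stops it at $1$, or interpolates it linearly between integers. Hence, for $w\in\mathcal C$ and $v\ge0$,
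\begin{equation}\label{primitive}
\int_0^tw\le\int_0^tv\quad\text{for all }t>0\qquad\Longrightarrow\qquad\rho(w)\le\|Pv\|_E.
\end{equation}
It follows that $\rho$ is subadditive and monotone for $\preceq$. It agrees with the norm on $E$, and
\begin{equation}\label{rho}
\|Px\|_E\le\rho(x)\le\max(\|x\|_1,\|x\|_\infty),
\end{equation}
because $Px\preceq x\preceq\max(\|x\|_1,\|x\|_\infty)\chi_{(0,1]}$.

For $\tau>0$ let $(\sigma_\tau x)(t)=x(t/\tau)$ and $D_\tau=\tau^{-1}\sigma_\tau$, so that $K(t,D_\tau x)=K(t/\tau,x)$. These operators act on the whole half-line. Inside the norms in \eqref{pi} and \eqref{delta} we restrict to $(0,1)$ if $I=(0,1)$, and we take integer $\tau$ if $I=\mathbb N$. Thus $\pi_E(f)$ is the decreasing limit of $\rho(D_\tau f)$, and $\pi_E$ is a seminorm on $E$.

The next two lemmas are variants of facts from \cite[\S3]{SZ1}.

\begin{lem}\label{sum}
Suppose $x_k\ge0$, $\sum_kx_k\le x$ and $\sum_k\tau_k^{-1}\le\tau^{-1}$. Then $\sum_kD_{\tau_k}x_k^*\preceq D_\tau x$.
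\end{lem}

\begin{proof}
If $\mu B_k\le t/\tau_k$, then $\bigcup_kB_k$ has measure at most $t/\tau$, and so $\sum_k\int_{B_k}x_k\le K(t/\tau,x)$. Take the supremum over the sets $B_k$.
\end{proof}

\begin{lem}\label{null}
If $I=(0,1)$ or $E\not\subset L_1$, then $\pi_E$ vanishes on bounded integrable functions.
\end{lem}

\begin{proof}
It is enough to consider $\chi=\chi_{(0,1]}$. On $(0,1)$ we have $\rho(D_\tau\chi)=1/\tau$ for $\tau\ge1$. In general $K(\tau,x)D_\tau\chi\preceq x$, so $K(\tau,x)\pi_E(\chi)\le\|x\|_E$. Choose $x\in E\setminus L_1$ and let $\tau\to\infty$.
\end{proof}

Given $f\in E$ and a sequence $\mathcal A=(A_k)$ of disjoint measurable subsets of $I$, we write
$$r_N=r_N(f,\mathcal A)=\sum_{k>N}D_{2^k}(f^*\chi_{A_k})^*.$$
By Lemma \ref{sum},
\begin{equation}\label{tail}
r_N\preceq D_{2^N}f.
\end{equation}
Definition \eqref{delta} reads $\delta_E(f)=\sup_{\mathcal A}\lim_N\rho(r_N)$. Hence $\delta_E\le\pi_E$. Also $r_N\downarrow0$, so $\delta_E\equiv0$ if the norm is order continuous.

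Finally we need a theorem of Kalton and Sukochev \cite[\S5 and Theorem 6.3]{KS}, in the form stated in \cite[\S2]{SZ2}.

\begin{thm}\label{KS}
Let $x,y\in L_1+L_\infty$ be functions on $I$. Suppose that for some $p\in\mathbb N$
$$\int_{pa}^by^*\le\int_a^bx^*,\qquad 0\le pa\le b,$$
where $a$ and $b$ are integers if $I=\mathbb N$. Then $(1-\epsilon)y\in\mathcal Q(x)$ for $0<\epsilon<1$.
\end{thm}

\section{Estimates for the distance}

We start with the upper estimate. The idea is to transport the mass of $f$ monotonically onto that of $g$, and to sort it according to the factor by which its height drops.

\begin{prop}\label{upper}
If $f\in E$ and $h\in\Omega(f)$, then $d(h,\mathcal Q(f))\le\delta_E(f)$.
\end{prop}

\begin{proof}
We may assume $f=f^*$ and $h\ne0$. We first note that
\begin{equation}\label{split}
\mathcal Q(f+z)\subset\mathcal Q(f)+\mathcal Q(z),\qquad z\in E\cap\mathcal C.
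\end{equation}
Indeed, as $f$ and $z$ both decrease, there is a nondecreasing $1$-Lipschitz function $\alpha$ on $[0,\infty)$ with $\alpha(0)=0$ and $f=\alpha\circ(f+z)$. The function $\beta(s)=s-\alpha(s)$ is nondecreasing too. If $y^*\le f+z$, then $|y|=\alpha(|y|)+\beta(|y|)$, where $\alpha(|y|)^*\le f$ and $\beta(|y|)^*\le z$. This gives \eqref{split}.

Let $g=h^*$, let $F$ and $G$ be the primitives of $f$ and $g$ vanishing at $0$, and let $J$ be the interior of $\{g>0\}$. Let $F^{-1}$ be the inverse of the restriction of $F$ to the interior of $\{f>0\}$. Since $G\le F$, the map $S=F^{-1}\circ G$ is defined on $J$. It is continuous and strictly increasing, and $S(t)\le t$. For a Borel set $B\subset J$ and a Borel function $\gamma\ge0$,
\begin{equation}\label{change}
\int_B\gamma(S(t))g(t)\,dt=\int_{S(B)}\gamma(s)f(s)\,ds,
\end{equation}
since both sides equal $\int_{G(B)}\gamma\circ F^{-1}$. Put $w=f\circ S$ on $J$ and $w=0$ elsewhere. Then $w$ is decreasing, and positive on $J$. We claim that
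\begin{equation}\label{far}
d(h,\mathcal Q(f))\le\rho(g\chi_{\{w\ge Mg\}}),\qquad M>0.
\end{equation}

Fix $m\in\mathbb N$ and let $z=\min(g,w/m)\in\mathcal C$. Suppose $0\le(m+1)a\le b$, and consider
$$Z=\{t\in J:\ S(t)\le a,\ g(t)>w(t)/m\}.$$
By \eqref{change}, $\mu Z\le m\int_Zg/w=m\,\mu(S(Z))\le ma$. At a point outside $Z$ we have either $g=z$ or $S>a$. Using that $g$ decreases, and then \eqref{change} and $S(t)\le t$, we get
$$\int_{(m+1)a}^bg\le\int_{(a,b)\setminus Z}g\le\int_a^bz+\int_{\{t\in J:\ t<b,\ S(t)>a\}}g\le\int_a^b(z+f).$$
By Theorem \ref{KS}, $(1-\epsilon)h\in\mathcal Q(f+Pz)$ for $0<\epsilon<1$. So \eqref{split} gives $d(h,\mathcal Q(f))\le\|Pz\|_E=\rho(z)$. Since $z\le g\chi_{\{w\ge Mg\}}+(M/m)g$, we obtain \eqref{far} on letting $m\to\infty$.

Now take integers $m_1<m_2<\cdots$ with $m_k\ge2^k$, and put
$$B_k=\{t\in J:\ m_kg(t)\le w(t)<m_{k+1}g(t)\},\qquad A_k=S(B_k).$$
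The sets $A_k$ are disjoint and lie in $\{f>0\}$. For $c\ge0$, by \eqref{change},
$$\int_{B_k}(g-c)_+=\int_{B_k}\Big(1-\frac cg\Big)_+g\le\int_{B_k}\Big(1-\frac{m_kc}w\Big)_+g=\int_{A_k}(f-m_kc)_+.$$
The last integral equals $\int_0^\infty(D_{m_k}(f\chi_{A_k})-c)_+$. Hence $g\chi_{B_k}\preceq D_{m_k}(f\chi_{A_k})$ by \eqref{K}. Summing over $k>N$ and using \eqref{far} with $M=m_{N+1}$, we find
\begin{equation}\label{almost}
d(h,\mathcal Q(f))\le\rho\Big(\sum_{k>N}D_{m_k}(f\chi_{A_k})^*\Big),\qquad N\ge1.
\end{equation}
For function spaces the choice $m_k=2^k$ finishes the proof.

Let $I=\mathbb N$. If $E\subset\ell_1$, then the norm is equivalent to that of $\ell_1$, and the right side of \eqref{far} tends to $0$ as $M\to\infty$ by dominated convergence. Otherwise we must replace the $A_k$ by sets of integers. By Lemma \ref{null} we may choose $m_k$ so that $\|D_{m_k}\chi_{(0,1]}\|_E\le2^{-k}$. There are disjoint sets $A_k'\subset\mathbb N$ with
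$$\#(A_k'\cap[1,n])\ge\lfloor\mu(A_k\cap(0,n])\rfloor,\qquad k,n\ge1.$$
To build them, at stage $n$ add unused integers from $[1,n]$ to each $A_k'$ until its cardinality equals the right side. This is possible because the right sides have sum at most $n$. For $0<c<\|f\|_\infty$ the set $\{f>c\}$ is $(0,\infty)$ or an interval $(0,n]$, so
$$\mu\{f\chi_{A_k}>c\}\le\mu\{f\chi_{A_k'}>c\}+1.$$
By the last formula in \eqref{K}, $f\chi_{A_k}\preceq(f\chi_{A_k'})^*+\|f\|_\infty\chi_{(0,1]}$. The series $\sum_kD_{m_k}\chi_{(0,1]}$ converges absolutely in $E$. Therefore the right side of \eqref{almost} is at most $\rho(r_N(f,(A_k')))+2^{-N}\|f\|_\infty$, and we let $N\to\infty$.
\end{proof}

For the lower estimate we average over sparse partitions, a device used for this problem in \cite{BM,SZ1,KSZ}. The sharp constant comes from placing the nodes where a given function has little mass.

\begin{lem}\label{nodes}
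Let $x,u\in\mathcal C$ and let $n\ge2$ be an integer. There is $y\in\mathcal C$, constant on $(i,i+1]$ for every integer $i\ge1$, such that $y\preceq x$ and
$$\int_0^t(y-u)_+\ge\Big(1-\frac1n\Big)K(t/n^{2n},x)-\frac1nK(t,u),\qquad t>0.$$
\end{lem}

\begin{proof}
Put $b_j=n^{nj}$ for $j\in\mathbb Z$. The interval $(b_{j-1},b_j]$ is the disjoint union of $n$ intervals $(s/n,s]$, with $s$ a power of $n$. One of them, say $H_j=(t_j/n,t_j]$, satisfies
$$\int_{H_j}u\le\frac1n\int_{b_{j-1}}^{b_j}u.$$
On $(t_{j-1},t_j]$ let $y$ be the mean of $x$ over that interval. Then $y\in\mathcal C$ and $y\preceq x$, and all nodes $t_j\ge1$ are integers. Since $t_{j-1}\le t_j/n$,
$$\int_{H_j}y\ge\Big(1-\frac1n\Big)\int_{t_{j-1}}^{t_j}x.$$
If $b_j\le t<b_{j+1}$, it follows that
$$\int_0^t(y-u)_+\ge\sum_{i\le j}\int_{H_i}(y-u)\ge\Big(1-\frac1n\Big)K(t_j,x)-\frac1nK(t,u).$$
Finally, $t_j>b_{j-1}>t/n^{2n}$.
\end{proof}

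For Theorem \ref{main} we need only the case $v=g$ of the next proposition. The general case is used in \S\ref{nc}.

\begin{prop}\label{lower}
Let $f\in E\cap\mathcal C$, let $\mathcal A$ be a sequence of disjoint measurable subsets of $I$, and put
$$\ell=\lim_{N\to\infty}\rho(r_N(f,\mathcal A)),\qquad u_\nu=\nu\sigma_\nu f\quad(\nu\in\mathbb N).$$
There is $g\in\mathcal C$, constant on $(i,i+1]$ for every integer $i\ge1$, such that $g\preceq f$ and
$$\|P((v-u_\nu)_+)\|_E\ge\ell$$
for all $\nu$ and all functions $v=\frac1n\sum_{i=1}^nD_{\tau_i}g$ with $\tau_1,\dots,\tau_n\ge1$.
\end{prop}

\begin{proof}
Write $f_k=(f\chi_{A_k})^*$ and $F(t)=K(t,f)$. For $j\ge1$ let $n_j=2^j(1+j^2)$ and $\Lambda_j=n_j^{2n_j}$. Choose $N_1<N_2<\cdots$ with $j\Lambda_j2^{-N_j}\le2^{-j}$, and set
$$x_j=\sum_{N_j<k\le N_{j+1}}D_{2^k/(j\Lambda_j)}f_k.$$
The reciprocals of all the dilation factors occurring in the $x_j$ have sum at most $1$. Hence $\sum_jx_j\preceq f$ by Lemma \ref{sum}. Let $y_j$ be given by Lemma \ref{nodes} for $x_j$, $u_j$ and $n_j$, and put $g=\sum_jy_j$. Then $g\in\mathcal C$ is constant on the required intervals, and $g\preceq f$.

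Since $x_j\preceq f$ and $K(t,u_j)\le j^2F(t)$, we have
\begin{align*}
\int_0^t(y_j-u_j)_+&\ge K(t/\Lambda_j,x_j)-2^{-j}F(t)\\
&=\sum_{N_j<k\le N_{j+1}}K(jt/2^k,f_k)-2^{-j}F(t).
\end{align*}
For $c\ge0$ the function $s\mapsto(s-c)_+$ is superadditive on $[0,\infty)$, and $u_j$ increases with $j$. So $(g-u_\lambda)_+\ge\sum_{j\ge\lambda}(y_j-u_j)_+$ for $\lambda\in\mathbb N$, and
\begin{equation}\label{key}
\int_0^t(g-u_\lambda)_+\ge K(\lambda t,r_{N_\lambda})-2^{1-\lambda}F(t),\qquad t>0.
\end{equation}

Let $v$ and $\nu$ be given, and take $\lambda\ge n\nu\max_i\tau_i$. Then $D_{\tau_i}u_\lambda\ge nu_\nu$, and superadditivity gives
$$(v-u_\nu)_+\ge\frac1n\sum_{i=1}^n(D_{\tau_i}g-nu_\nu)_+\ge\frac1n\sum_{i=1}^nD_{\tau_i}\big((g-u_\lambda)_+\big).$$
We apply \eqref{key} at the points $t/\tau_i$. As $1\le\tau_i\le\lambda$, we obtain
$$\int_0^t\big((v-u_\nu)_++2^{1-\lambda}f\big)\ge\int_0^tr_{N_\lambda},\qquad t>0.$$
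By \eqref{primitive}, $\|P((v-u_\nu)_+)\|_E\ge\ell-2^{1-\lambda}\|f\|_E$. Let $\lambda\to\infty$.
\end{proof}

\section{The main results}

\begin{thm}\label{main}
Let $E$ be a fully symmetric Banach space on $(0,1)$, $(0,\infty)$ or $\mathbb N$, and let $f\in E$. Then
\begin{equation}\label{identity}
\sup_{g\in\Omega(f)}d(g,\mathcal Q(f))=\sup_{g\in\Omega(f)}d(g,\mathcal J(f))=\delta_E(f).
\end{equation}
In particular, the following are equivalent:
\begin{enumerate}
\item $\Omega(f)=\mathcal Q_E(f)$;
\item $\Omega(f)$ lies in the closed linear span of $\{g:\ g^*\le f^*\}$;
\item $\sum_k2^{-k}\sigma_{2^k}((f^*\chi_{A_k})^*)$ converges in the norm of $E$ for every sequence $(A_k)$ of disjoint measurable subsets of $I$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $f=f^*$. In view of Proposition \ref{upper} and the inclusion $\mathcal Q(f)\subset\mathcal J(f)$, we need only bound the middle term of \eqref{identity} from below. Fix $\mathcal A$, and take $\ell$, $u_\nu$ and $g$ from Proposition \ref{lower}. Then $Pg\in\Omega(f)\cap\mathcal C$, and
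$$(Pg-Pu_\nu)_+=P((g-u_\nu)_+).$$
This is clear for function spaces. For sequences, $Pu_\nu=u_\nu$ and $Pg=g$ on $(1,\infty)$, while on $(0,1]$ both sides vanish because $g\le\|f\|_\infty\le u_\nu$ there.

Let $h\in\mathcal J(f)$. From the inequality $(h_1+\dots+h_n)^*\le\sigma_n(h_1^*+\dots+h_n^*)$ we get $h^*\le Pu_\nu$ for some $\nu$. By \eqref{rearr},
$$\|Pg-h\|_E\ge\|Pg-h^*\|_E\ge\|(Pg-Pu_\nu)_+\|_E\ge\ell.$$
Thus $d(Pg,\mathcal J(f))\ge\ell$, and \eqref{identity} follows. The three conditions say that the three terms of \eqref{identity} vanish.
\end{proof}

We next evaluate $\delta_E$ for a Fatou norm. The only case not listed below is $E=\ell_1$, where $\delta_E\equiv0$ by order continuity.

\begin{thm}\label{fatou}
Let $E$ be a fully symmetric Banach space on $I$ with a Fatou norm, and let $f\in E$. Then both suprema in \eqref{identity} are attained, and their value is
$$\delta_E(f)=\begin{cases}\pi_E(f),&\text{if $I=(0,1)$ or $E\not\subset L_1$},\\
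\pi_E^1(f),&\text{if $I=(0,\infty)$ and $E\subset L_1$}.\end{cases}$$
\end{thm}

\begin{proof}
Assume $f=f^*$. Let $C_n=(1/n,n]\cap I$ for function spaces and $C_n=\{1,\dots,n\}$ for sequence spaces. Let $\gamma$ be the decreasing limit of $\pi_E(f\chi_{I\setminus C_n})$. We show that $\delta_E(f)=\gamma$.

For any $\mathcal A$ and $n$, Lemma \ref{sum} gives
$$r_N\preceq D_{2^N}(f\chi_{I\setminus C_n})^*+D_{2^N}\big(f\chi_{C_n\cap\bigcup_{k>N}A_k}\big)^*.$$
As $N\to\infty$ the last term tends to $0$ in both $L_1$ and $L_\infty$. By \eqref{rho}, $\delta_E(f)\le\gamma$.

For the converse we use a gliding hump, as in \cite[\S3]{SZ1}. Put $n_1=1$. Given $n_k$, we have $\rho(D_{2^k}(f\chi_{I\setminus C_{n_k}}))\ge\gamma$. Since the norm is a Fatou norm, there is $n_{k+1}>n_k$ such that $A_k=C_{n_{k+1}}\setminus C_{n_k}$ satisfies $\rho(D_{2^k}(f\chi_{A_k}))\ge\gamma-1/k$. For these sets $\rho(r_N)\ge\gamma$ for every $N$. So $\delta_E(f)=\gamma$ and the supremum in \eqref{delta} is attained. By the proof of Theorem \ref{main}, so are those in \eqref{identity}.

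In the first case of the theorem, $\gamma=\pi_E(f)$ by Lemma \ref{null}. In the second, let $\epsilon_n=\int_{I\setminus C_n}f$, so that $\epsilon_n\to0$. For $\tau\ge n$,
$$D_\tau(f\chi_{I\setminus C_n})-\chi_{(0,1]}D_\tau f=D_\tau\big(f\chi_{(1/\tau,1/n]\cup(n,\infty)}\big).$$
This function has integral at most $\epsilon_n$ and is bounded by $\tau^{-1}f(1/\tau)\le\epsilon_n$. By \eqref{rho}, $|\pi_E(f\chi_{I\setminus C_n})-\pi_E^1(f)|\le\epsilon_n$. Hence $\gamma=\pi_E^1(f)$.
\end{proof}

We now show that the Fatou norm cannot be omitted, even from the qualitative statement in \cite{KSZ}. Adding a singular functional to a Marcinkiewicz norm is an idea from \cite[p.~83]{KS}, and our functional is of the type introduced by Dixmier \cite{D} and Varga \cite{V}. For earlier spaces with no equivalent Fatou norm, see \cite{SSS}.

\begin{thm}\label{example}
On each of $(0,1)$, $(0,\infty)$ and $\mathbb N$ there is a fully symmetric Banach space $E$ such that $\Omega(f)=\mathcal Q_E(f)$ for every $f\in E$, although $\pi_E(e)=1$ for some $e\in E$. In the last two cases $E\not\subset L_1$.
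\end{thm}

\begin{proof}
For $n\ge1$ let $a_n=(n!)^{-2}$ if $I=(0,1)$, and $a_n=(n!)^2$ otherwise. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $x\in(L_1+L_\infty)(0,\infty)$ define
$$\|x\|_0=\sup_n\frac{K(a_n,x)}{\sqrt{a_n}},\qquad\theta_t(x)=\lim_{n\to\mathcal U}\frac{K(ta_n,x)}{\sqrt{a_n}},\qquad\theta(x)=\sup_{t>0}\theta_t(x).$$
These functionals are subadditive and monotone for $\preceq$. We have $\theta_t(x)\le\max(1,t)\|x\|_0$ and $\theta(D_\tau x)=\theta(x)$. For $x,y\ge0$, Lemma \ref{sum} gives
$$K(t,x+y)\le K(t,x)+K(t,y)\le K(2t,x+y),$$
so $\theta$ is additive on nonnegative functions. Let $E$ consist of the functions $x$ on $I$ for which
$$\|x\|_E:=\|x\|_0+\theta(x)<\infty\qquad\text{and}\qquad\lim_{\tau\to\infty}\|D_\tau x\|_0=0.$$

If $q$ is a supremum of continuous seminorms on a Banach space $X$, then $q$ is lower semicontinuous, so $\{q<\infty\}$ is complete under $\|\cdot\|_X+q$. Applying this in $(L_1+L_\infty)(I)$, with its norm $K(1,\cdot)\le\|\cdot\|_0$, we see that $\|\cdot\|_0$ defines a Banach space. The condition $\|D_\tau x\|_0\to0$ defines a closed subspace, on which each $\theta_t$ is continuous. A second application shows that $E$ is complete. It is clearly fully symmetric. Neither $\|x\|_0$ nor $\theta(x)$ changes when $x$ is replaced by $Px^*$. Hence $\rho(x)=\|x\|_0+\theta(x)$ whenever $x$ is submajorized by an element of $E$. In particular,
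\begin{equation}\label{pitheta}
\pi_E(x)=\theta(x),\qquad x\in E.
\end{equation}

Let $e=\sum_ia_i^{-1/2}\chi_{(0,a_i]}$. Then
$$\frac{K(ta_n,e)}{\sqrt{a_n}}=\sum_i\min\Big(t\sqrt{a_n/a_i},\sqrt{a_i/a_n}\Big).$$
The term $i=n$ equals $\min(t,1)$. The other terms contribute at most $\max(1,t)\epsilon_n$, where
$$\epsilon_n=\sum_{i\ne n}\min(i!/n!,\ n!/i!)\to0.$$
So $\|e\|_0<\infty$ and $\theta(e)=1$. The $n$th term of the supremum defining $\|D_\tau e\|_0$ is at most $1/\tau+\epsilon_n$ for $\tau\ge1$, and for fixed $n$ it tends to $0$ as $\tau\to\infty$. Hence $\|D_\tau e\|_0\to0$. Thus $e\in E$ and $\pi_E(e)=1$. If $I\ne(0,1)$, then $e\notin L_1$.

Finally, take any $f\in E$ and any $\mathcal A$. By \eqref{tail}, $\|r_N\|_0\to0$. By additivity, $\sum_k\theta(f^*\chi_{A_k})\le\theta(f)<\infty$. For $M>N$,
$$\theta_t(r_N)\le\sum_{N<k\le M}\theta(f^*\chi_{A_k})+\max(1,t)\|r_M\|_0.$$
Letting first $M\to\infty$ and then $t\to\infty$, we get $\theta(r_N)\le\sum_{k>N}\theta(f^*\chi_{A_k})$, which tends to $0$ as $N\to\infty$. So $\delta_E(f)=0$, and Theorem \ref{main} applies.
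\end{proof}

\section{Noncommutative analogs}\label{nc}

Let $\mathcal H$ be a separable infinite-dimensional complex Hilbert space, and let $E$ be a fully symmetric sequence space. The Banach ideal $\mathcal S_E$ consists of the compact operators $T$ whose singular value sequence $s(T)$ lies in $E$, with $\|T\|_E=\|s(T)\|_E$. For $T\in\mathcal S_E$ let $\Omega(T)$ be the set of compact $R$ with $s(R)\preceq s(T)$. Let $\mathcal Q(T)$ be the convex hull of $\{ATB:\ \|A\|,\|B\|\le1\}$. Its linear span $\mathcal J(T)$ is the two-sided ideal generated by $T$.

A {\it trace} on $\mathcal S_E$ is a unitarily invariant linear functional $\phi$. It is {\it singular} if it vanishes on operators of finite rank, and {\it fully symmetric} if $\phi(R)\le\phi(T)$ for positive $R,T$ with $R\in\Omega(T)$. We use the following elementary facts; see \cite{LSZ}. For $V\ge0$ the value $\phi(V)$ depends only on $s(V)$. For $x\in E\cap c_0$ we have $\phi(\diag\sigma_mx)=m\phi(\diag x)$. A positive trace is bounded and satisfies
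\begin{equation}\label{traceineq}
|\phi(AVB)|\le\|A\|\,\|B\|\,\phi(|V|).
\end{equation}
We also need the Ky Fan inequalities for positive compact $V,W$ (see \cite[\S2]{SZ2}):
\begin{equation}\label{kyfan}
K(t,s(V+W))\le K(t,s(V))+K(t,s(W))\le K(2t,s(V+W)).
\end{equation}

\begin{thm}\label{operators}
Let $T\in\mathcal S_E$. Then
$$\sup_{R\in\Omega(T)}d(R,\mathcal Q(T))=\sup_{R\in\Omega(T)}d(R,\mathcal J(T))=\sup_{\phi,R}\phi(R)=\delta_E(s(T)).$$
The third supremum is over positive $R\in\Omega(T)$ and positive traces $\phi$ on $\mathcal S_E$ with $\|\phi\|\le1$ and $\phi(|T|)=0$.
\end{thm}

\begin{proof}
Put $f=s(T)$. Let $R\in\Omega(T)$ have Schmidt expansion $\sum_ks_k(R)\langle\cdot,\xi_k\rangle\eta_k$, with infinite orthonormal sequences $(\xi_k)$ and $(\eta_k)$. The map $x\mapsto\sum_kx_k\langle\cdot,\xi_k\rangle\eta_k$ is an isometry of $E\cap c_0$ into $\mathcal S_E$. It takes $\mathcal Q(f)$ into $\mathcal Q(T)$, since $s(V)\le s(T)$ implies $V=ATB$ with contractions $A,B$. By Proposition \ref{upper}, the first supremum is at most $\delta_E(f)$. The second is at most the first. The third is at most the second, because by \eqref{traceineq} the traces in question vanish on $\mathcal J(T)$.

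It remains to bound the third supremum from below. We combine Proposition \ref{lower} with the Hahn--Banach construction of \cite[\S4]{SZ2}. Fix $\mathcal A$, and take $\ell$, $u_\nu$ and $g$ from that proposition. On the vector lattice $X=\{x:\ \rho(x)<\infty\}$ put
$$q(x)=\inf_\nu\rho((|x|-u_\nu)_+).$$
Since $u_\nu+u_{\nu'}\le u_{\nu+\nu'}$, this is a lattice seminorm, and $q\le\rho$. For $m\ge2$ let
$$(M_mx)(t)=\frac1{t\log m}\int_{t/m}^tx=\frac1{\log m}\int_1^m(D_\tau x)(t)\,\frac{d\tau}\tau.$$
If $x\in\mathcal C$, then $M_mx\in\mathcal C$ and $M_mx\preceq x$. We have $q(M_mf)=0$, since $M_mf\le u_m$. With $b=m^{1/n}$ we have $D_\tau g\ge b^{-1}D_{b^i}g$ for $b^i\le\tau\le b^{i+1}$, so
$$M_mg\ge\frac1{bn}\sum_{i=0}^{n-1}D_{b^i}g.$$
Proposition \ref{lower} and \eqref{rho} give $q(M_mg)\ge\ell/b$. Letting $n\to\infty$, we get $q(M_mg)\ge\ell$.

The Hahn--Banach theorem, applied to $x\mapsto q(x_+)$, provides a positive linear functional $\psi_m$ on $X$ with $|\psi_m|\le q$ and $\psi_m(M_mg)\ge\ell$. For a free ultrafilter $\mathcal U$ define
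$$\phi(V)=\lim_{m\to\mathcal U}\psi_m(M_ms(V)),\qquad0\le V\in\mathcal S_E.$$
Then $0\le\phi(V)\le\|V\|_E$ and $\phi(|T|)=0$. To check additivity, let $V,W\ge0$, $z=s(V+W)$ and $y=s(V)+s(W)-z$. By \eqref{kyfan}, $0\le\int_0^ty\le tz(t)$. Hence
$$|M_my|\le\frac{z+D_mz}{\log m},\qquad|\psi_m(M_my)|\le\frac{2\|z\|_E}{\log m}\to0.$$
So $\phi$ extends to a positive trace, and $\|\phi\|\le1$ by \eqref{traceineq}.

Let $R=\diag Pg$. Since $Pg\preceq f\in c_0$, the operator $R$ is compact, and $0\le R\in\Omega(T)$. The functions $g$ and $Pg$ differ only on $(0,1]$, where both lie between $0$ and $f$. Thus $|M_m(g-Pg)|\le M_mf$, and $\phi(R)\ge\ell$.
\end{proof}

\begin{thm}\label{traces}
The ideal $\mathcal S_E$ admits a positive trace which is not fully symmetric if and only if $\delta_E(s(T))>0$ for some $T\in\mathcal S_E$. In that case the trace can be taken to be singular.
\end{thm}

\begin{proof}
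If $\delta_E(s(T))>0$, Theorem \ref{operators} gives a positive trace with $\phi(R)>0=\phi(|T|)$ for some positive $R\in\Omega(T)$. It vanishes on $\mathcal J(T)$, which contains the operators of finite rank. If $T\ge0$ and $\delta_E(s(T))=0$, then $\mathcal Q(T)$ is dense in $\Omega(T)$. By \eqref{traceineq}, every positive trace then satisfies $|\phi|\le\phi(T)$ on $\Omega(T)$.
\end{proof}

By \cite[Theorem 5]{SZ2}, an ideal with a Fatou norm which has a nonzero positive singular trace has both a fully symmetric one and one that is not fully symmetric. Our last result shows that this too is false for general norms.

\begin{thm}\label{unique}
Let $E$ be the sequence space constructed in Theorem \ref{example}. Then $\mathcal S_E$ carries a nonzero singular fully symmetric trace $\Theta$, and every bounded trace on $\mathcal S_E$ is a scalar multiple of $\Theta$.
\end{thm}

\begin{proof}
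Note that $E\subset c_0$. By \eqref{kyfan}, $\Theta(V)=\theta(s(V))$ is additive on positive operators. It therefore extends to a fully symmetric trace. This trace is singular because $a_n\to\infty$, and $\Theta(\diag e)=1$.

Let $\phi$ be a bounded trace, and write $\phi(x)$ for $\phi(\diag x)$. Since $\phi(x)=\phi(D_mx)$, \eqref{pitheta} gives $|\phi(x)|\le\|\phi\|\theta(x)$ for $x\in E$. For $x\in E\cap\mathcal C$ put
$$\widehat x(t)=\lim_{n\to\mathcal U}\sqrt{a_n}\,x(ta_n),\qquad t>0.$$
The functions under the limit are decreasing and bounded by $\max(1,1/t)\|x\|_0$. So their Riemann sums on a compact interval $[s,t]\subset(0,\infty)$ converge uniformly in $n$, and
$$\int_s^t\widehat x=\theta_t(x)-\theta_s(x).$$
As $s\to0$ we have $\theta_s(x)\le\|D_{1/s}x\|_0\to0$. Hence $\theta(x)=\int_0^\infty\widehat x$. The map $x\mapsto\widehat x$ preserves sums, maxima and minima. Also $\theta(x-y)=\theta(x\vee y)-\theta(x\wedge y)$ by additivity. Therefore
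\begin{equation}\label{L1}
|\phi(x)-\phi(y)|\le\|\phi\|\,\theta(x-y)=\|\phi\|\,\|\widehat x-\widehat y\|_1,\qquad x,y\in E\cap\mathcal C.
\end{equation}

For rational $r>0$ let $e_r=\sum_ia_i^{-1/2}\chi_{(0,\lfloor ra_i\rfloor]}$. Then $e_r\le\sigma_{\lceil r\rceil}e$, so $e_r\in E\cap\mathcal C$. Fix $t\ne r$ and consider $\sqrt{a_n}\,e_r(ta_n)$ for large $n$. The terms with $i<n$ vanish, the term $i=n$ equals $\chi_{(0,r)}(t)$, and the sum of the remaining terms tends to $0$. Thus $\widehat{e_r}=\chi_{(0,r)}$ a.e. If $r=j/k$, then \eqref{L1} shows that $\phi(\sigma_ke_r)=\phi(\sigma_je)$, that is, $\phi(e_r)=r\phi(e)$.

Consequently $\phi(y)=\phi(e)\theta(y)$ for every finite combination $y$ of the $e_r$ with nonnegative coefficients. The corresponding functions $\widehat y$ are dense in $L_1\cap\mathcal C$ for the norm of $L_1$. By \eqref{L1}, $\phi(x)=\phi(e)\theta(x)$ for all $x\in E\cap\mathcal C$, and so $\phi=\phi(e)\Theta$.
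\end{proof}

\end{document}
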